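\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\bedth}{\overline{\eth}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Orthonormal Spin Wavelets on the Sphere\\ with Optimal Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geller and Marinucci showed that needlet-type spin wavelets on the sphere decay faster than any power of the distance, with constants that depend on the spin. We obtain estimates independent of the spin, and prove that a monotone decay rate $e^{-\omega(r)}$ is attainable if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$. Our main result is that, for every concave $\omega$ of this kind, the same localization is achieved by an {\em orthonormal basis} of band-limited spin wavelets. The frequency bands may be arbitrarily narrow, and the constants are again independent of the spin. The construction applies to any operator of Laplace type on a vector bundle over a closed manifold. As a consequence, $C(S^2)$ has an orthonormal Schauder basis of polynomials whose degrees grow at the optimal rate.
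\end{abstract}

\section{Introduction}

The needlets of Narcowich, Petrushev and Ward \cite{NPW} are widely used in the analysis of spherical data, notably of the Cosmic Microwave Background. Each needlet involves only one band of multipoles, and yet it is concentrated in a region as small as that band allows. Related systems exist on homogeneous manifolds \cite{GP} and on Dirichlet spaces \cite{KP}.

Polarization data are sections of a line bundle. To treat them, Geller and Marinucci \cite{GM} built spin wavelets from the kernel $K_t$ of $f(t^2\Delta_s)$, where $\Delta_s$ is the Laplacian on spin $s$ functions. Their localization theorem \cite[Theorem 6.1]{GM} states that, for every $N$, in local charts,
\begin{equation}\label{old}
|XYK_t(x,y)|\le c\,t^{-(2+I+J)}\,(d(x,y)/t)^{-N}.
\end{equation}
Here $X,Y$ are differential operators of orders $I,J$. They proved this for smooth $f$ with compact support in $(0,\infty)$. Geller and Mayeli \cite{GMay} extended it to Schwartz functions with $f(0)=0$, and constructed nearly tight frames. Exactly tight frames are treated in \cite{mixed}. In these works the spin is fixed and the constants depend on it.

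In the scalar case faster decay is known. Following work of Dziuba\'nski and Hern\'andez on the line \cite{DH}, Ivanov, Petrushev and Xu \cite{IPX1,IPX2} obtained the rate $\exp(-cr/{\cal L}(r))$, $r=d(x,y)/t$, for increasing ${\cal L}$ with $\int^\infty dr/(r{\cal L}(r))<\infty$. They also noted that their class of cutoff functions is empty when this integral diverges.

All of these spherical systems are redundant. On the line redundancy is unnecessary, since Meyer's wavelets \cite{Meyer} are at once band-limited, rapidly decaying and orthonormal. On manifolds there are spline bases \cite{CF} and exponentially decaying orthonormal wavelets \cite{AH}, but these are not band-limited. There are also uniformly bounded orthonormal bases of spherical polynomials \cite{DR}, which are necessarily spread out. We know of no earlier orthonormal basis on $S^2$ with the two localization properties of needlets, even for $s=0$.

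In this paper we determine the best possible form of (\ref{old}), and then show that it can be combined with orthonormality. The results are stated in the next section.

\section{Plan of the Paper and Significance of the Results}

We use the notation of \cite{GM} for the Newman--Penrose theory. The space $L^2_s(S^2)$ of sections of the spin bundle ${\bf L}^s$ is the orthogonal sum of the spaces $\HH_{ls}=\langle{}_sY_{lm}:|m|\le l\rangle$, $l\ge|s|$. On $\HH_{ls}$ the operator $\Delta_s$ has the eigenvalue
\[
\lambda_{ls}=l(l+1)-|s|(|s|+1).
\]
We write $\HH[\alpha,\beta]$ for the sum of the eigenspaces with $\alpha\le\sqrt{\lambda_{ls}}\le\beta$.

A {\em derivative of order $I$} is a product of $I$ factors, each equal to the spin-raising operator $\eth$ or the spin-lowering operator $\bedth$. If $X,Y$ are derivatives of orders $I,J$, then $XYK_t$ denotes the kernel of $Xf(t^2\Delta_s)Y^*$. Its modulus does not depend on charts. For fixed $s$, every differential operator in a chart is a combination of such derivatives with smooth coefficients, so nothing is lost in comparison with (\ref{old}).

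A {\em weight} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(r)/\log r\to\infty$ as $r\to\infty$. We call it {\em admissible} if
\[
\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty .
\]
For instance, $r/\log^{1+\epsilon}r$ is admissible at infinity, while $r/\log r$ is not.

After some spectral estimates in section 3, we prove the following in section 4. The converse in (c) is proved in section 7.

\begin{theorem}\label{kernels}
Let $K_t$ be the kernel of $f(t^2\Delta_s)$, and let $X,Y$ be derivatives of orders $I,J$. The constants below are independent of $s\in\mathbb Z$, $t>0$ and $x,y\in S^2$.

(a) Suppose that $F(\xi)=f(\xi^2)$ is in $C^N(\RR)$, and that $(1+|\xi|)^{I+J+3}|F^{(k)}(\xi)|\le1$ for $0\le k\le N$. With $L=\max(t^{-1},\sqrt{|s|+1})$,
\[
|XYK_t(x,y)|\le C_{I,J,N}\,L^{2+I+J}(1+d(x,y)/t)^{-N}.
\]

(b) If $f\in{\cal S}(\RR^+)$ and $f(0)=0$, then for every $N$,
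\[
|XYK_t(x,y)|\le C\,t^{-(2+I+J)}(1+d(x,y)/t)^{-N}.
\]

(c) Let $\omega$ be a weight. If it is admissible, then every interval in $(0,\infty)$ contains the support of a smooth $f\ne0$ such that, for all $X,Y$,
\begin{equation}\label{best}
|XYK_t(x,y)|\le C\,t^{-(2+I+J)}e^{-\omega(d(x,y)/t)}.
\end{equation}
If it is not admissible, then no continuous $f\ne0$ of compact support satisfies (\ref{best}), even for one value of $s$, with $I=J=0$, along a sequence $t\to0$.
\end{theorem}

Sections 5 and 6 contain the proof of our main result. High frequencies correspond here to $j\to+\infty$, which is opposite to the convention in \cite{GM}.

\begin{theorem}\label{basis}
Let $\omega$ be a concave admissible weight, and let $1<b<a$. There is $\kappa=\kappa(\omega,a,b)$ with the following property. For every $s\in\mathbb Z$ and every integer $j_0$ with $a^{j_0}\ge\kappa\sqrt{|s|+1}$, there exist an orthonormal basis $\{\psi_{j,k}:j\ge j_0,\ 1\le k\le N_j\}$ of $L^2_s(S^2)$ and points $x_{j,k}\in S^2$ such that:
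\begin{itemize}
\item[(i)] The span $V_j$ of the $\psi_{i,k}$ with $i\le j$ satisfies $\HH[0,a^j]\subseteq V_j\subseteq\HH[0,ba^j]$. In particular, $\psi_{j,k}\in\HH[a^{j-1},ba^j]$ for $j>j_0$.
\item[(ii)] For every derivative $X$ of order $I\ge0$,
\[
|X\psi_{j,k}(x)|\le C_I\,a^{j(1+I)}\exp\{-\omega(a^jd(x,x_{j,k}))\}.
\]
\item[(iii)] Any ball of radius $a^{-j}$ contains $x_{j,k}$ for at most $C_0$ values of $k$.
\end{itemize}
The constants $C_I$ depend only on $I,\omega,a,b$.
\end{theorem}

The functions of level $j_0$ play the role of scaling functions. Every rate of \cite{IPX2} is covered: $r/{\cal L}(r)$ is at most $\sqrt r+\int_0^rdu/{\cal L}(u)$, which is a concave admissible weight.

In section 7 we show that three of the hypotheses are unavoidable.

\begin{theorem}\label{sharp}
The conclusion of Theorem \ref{basis} is false in each of the following cases:
\begin{itemize}
\item[(a)] $\omega$ is a weight which is not admissible, even for a single $s$;
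\item[(b)] $b=1$, even for a single $s$;
\item[(c)] $\kappa<\sqrt2/b$.
\end{itemize}
\end{theorem}

The positive results use no symmetry. Let $E$ be a Hermitian vector bundle over a closed connected Riemannian manifold $M$ of dimension $n$. Let $D$ be a nonnegative self-adjoint operator of Laplace type on $E$, that is, a second-order differential operator with principal symbol $|\xi|^2$. Derivatives are now the powers $\nabla^I$ of a fixed connection, and $\HH[\alpha,\beta]$ refers to the spectrum of $\sqrt D$.

\begin{theorem}\label{general}
Theorem \ref{kernels} (a), (b), the existence part of (c), and Theorem \ref{basis} hold for $D$ in place of $\Delta_s$. One replaces $|s|$ by $0$, and the exponents $I+J+3$, $2+I+J$, $1+I$ by $n+I+J+1$, $n+I+J$, $n/2+I$. The constants may depend on $M,E,D,\nabla$.
\end{theorem}

Section 8 gives an application to approximation theory. Let $\phi_1,\phi_2,\dots$ be orthonormal eigensections of $D$ forming a basis, listed by increasing eigenvalue.

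\begin{corollary}\label{schauder}
For every $\epsilon>0$ there is an orthonormal sequence $\psi_i\in\langle\phi_k:k\le(1+\epsilon)i\rangle$ which is a Schauder basis for the continuous sections of $E$, and for $L^p(M,E)$, $1\le p<\infty$. In particular, $C(S^2)$ has an orthonormal Schauder basis of real spherical polynomials with $\deg\psi_i\le\sqrt{(1+\epsilon)i}$.
\end{corollary}

On the circle this is the theorem of Lorentz and Sahakian \cite{LS}. See \cite{Sk} for the interval and \cite{DMP} for the torus. We have not found the spherical case in the literature.

Let us indicate the sources of the methods. Theorem \ref{kernels} rests on the finite propagation argument of Cheeger, Gromov and Taylor \cite{CGT}, which is also used in \cite{GMay,KP}, and on Ingham's cutoff functions \cite{Ing}. What is new there is the uniformity in the spin, together with the exact range of weights. The decay of inverses in section 5 is a version of results of Combes and Thomas \cite{CT} and Jaffard \cite{Jaf}. The counting of boundary states in section 6 goes back to Landau \cite{Lan}. The obstruction in section 7 is that of Choi \cite{Choi} and of Hastings and Loring \cite{HL}.

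The main new step is in section 6. We cut the manifold into cells of radius $R$, measured in wavelengths. The cuts affect only $o(R^n)$ states in each cell, whereas any frequency band supplies $cR^n$ well-localized orthonormal states in that cell. We use this reserve twice. First it absorbs the boundary states, which yields the spaces $V_j$. Then it lets us pass from localized bases of $V_{j-1}$ and $V_j$ to a localized basis of $V_j\ominus V_{j-1}$.

Our results have two limitations. The $\psi_{j,k}$ are not obtained by rotating one function at each scale, and we have not made the constants explicit. Also, we do not know whether concavity can be dropped from Theorem \ref{basis}, as it can from Theorem \ref{kernels}.

\section{Spectral Estimates}

Through section 6 we treat two settings together. In the {\em spin setting}, $M=S^2$, $n=2$, $D=\Delta_s$, $L_0=\sqrt{|s|+1}$, and constants must be independent of $s$. In the {\em general setting} of Theorem \ref{general}, $L_0=1$. In both we write $D\phi_k=\nu_k^2\phi_k$ with $\nu_k\ge0$, and $\NN(L)=\dim\HH[0,L]$.

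\begin{lemma}\label{spec}
(a) If $X$ has order $I$ and $L\ge L_0$, then $\sum_{\nu_k\le L}|X\phi_k(x)|^2\le CL^{n+2I}$ for all $x$.

(b) Given $0<\alpha<\beta$, there are $c,\kappa>0$ such that $\sum_{\alpha L\le\nu_k\le\beta L}|\phi_k(x)|^2\ge cL^n$ for all $x$ and all $L\ge\kappa L_0$.

(c) Every positive $\nu_k$ is at least $cL_0$.
\end{lemma}
{\bf Proof} Consider the spin setting, and put $\sigma=|s|$. If $l=\sigma+p$, then $\lambda_{ls}=p(p+2\sigma+1)$, which gives (c). Let $l=\sigma+p$ be the largest index with $\lambda_{ls}\le L^2$. Then $p\le L$, and
\[
\NN(L)=(l+1)^2-\sigma^2=\lambda_{ls}+p+2\sigma+1=\lambda_{l+1,s}-p-1 .
\]
Hence
\begin{equation}\label{count}
L^2-L-1\le\NN(L)\le L^2+L+2\sigma+1 .
\end{equation}
By \cite[Theorem 5.5]{GM}, $\sum_m|{}_sY_{lm}(x)|^2=(2l+1)/4\pi$ for every spin and every $x$. So (b) follows from (\ref{count}).

By \cite[section 4]{GM}, $\eth$ and $\bedth$ send ${}_{s'}Y_{lm}$ to a multiple of ${}_{s'\pm1}Y_{lm}$. The squared modulus of the coefficient is $l(l+1)-s'(s'\pm1)$. For $|s'-s|\le I$ this is at most $\lambda_{ls}+C_IL_0^2$. Therefore
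\[
\sum_m|X\,{}_sY_{lm}(x)|^2\le(\lambda_{ls}+C_IL_0^2)^I\,\frac{2l+1}{4\pi},
\]
and (a) follows from (\ref{count}).

In the general setting (c) is clear. For $u\in\HH[0,L]$, elliptic regularity gives $\|u\|_{H^{2q}}\le C_qL^{2q}\|u\|_2$. The Gagliardo--Nirenberg inequality then gives $\|Xu\|_\infty\le CL^{n/2+I}\|u\|_2$. This bounds the norm of each component of the functional $u\mapsto Xu(x)$, and proves (a).

For (b) we use the heat kernel asymptotics \cite[Theorem 2.30]{BGV}: uniformly in $x$,
\[
\tau^{n/2}\sum_ke^{-\tau\nu_k^2}|\phi_k(x)|^2\to(4\pi)^{-n/2}\rank E\qquad(\tau\to0^+).
\]
Take any points $x_i$ and any $L_i\to\infty$. The Laplace transforms of the measures $L_i^{-n}\sum_k|\phi_k(x_i)|^2\delta_{\nu_k^2/L_i^2}$ converge to that of $c\,u^{n/2-1}du$, for a fixed $c>0$. By the continuity theorem for Laplace transforms, their masses on bounded intervals converge too. This proves (b), and also Weyl's law $\NN(L)\sim c'L^n$. \qed

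\section{Localization of the Kernels}

Fix $X,Y$ and $t$. Put $L=\max(t^{-1},L_0)$ and $\mu=n+I+J+1$. For an even function $G$, let $|G|_\mu=\sup_\xi(1+|\xi|)^\mu|G(\xi)|$, and let
\[
K[G](x,y)=\sum_kG(t\nu_k)\,X\phi_k(x)\otimes\overline{Y\phi_k(y)}
\]
be the kernel of $XG(t\sqrt D)Y^*$. Split the sum into the ranges $\nu_k\le L$ and $2^{i-1}L<\nu_k\le2^iL$, $i\ge1$. In the latter range $t\nu_k>2^{i-1}$. By Cauchy--Schwarz and Lemma \ref{spec} (a), the series converges uniformly when $|G|_\mu<\infty$, and
\begin{equation}\label{crude}
|K[G](x,y)|\le C\,|G|_\mu\,L^{n+I+J}.
\end{equation}

Write $\widehat G(r)=\int G(\xi)e^{-ir\xi}d\xi$. Choose an even Schwartz function $\zeta$ such that $0\le\widehat\zeta\le1$, $\widehat\zeta=1$ on $[-1/2,1/2]$, and $\widehat\zeta=0$ outside $[-3/4,3/4]$. Set $\zeta_\rho(\xi)=\rho\zeta(\rho\xi)$. If $F$ is even and $|F|_\mu<\infty$, then
\[
(F*\zeta_\rho)(t\sqrt D)=\frac1{2\pi}\int\widehat F(r)\,\widehat\zeta(r/\rho)\cos(rt\sqrt D)\,dr .
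\]
For any operator of Laplace type, and in particular for $\Delta_s$, waves travel with speed at most one. That is, the distribution kernel of $\cos(u\sqrt D)$ is supported in $\{d(x,y)\le|u|\}$; see \cite{CGT}. So $K[F*\zeta_\rho]$ vanishes where $d(x,y)>3\rho t/4$. Together with (\ref{crude}), this gives
\begin{equation}\label{master}
|K[F](x,y)|\le C\,|F-F*\zeta_\rho|_\mu\,L^{n+I+J}\qquad\mbox{if }\rho=d(x,y)/t\ge1 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{kernels} (a), (b)} The function $\zeta$ has integral one, and its higher moments vanish. Under the hypothesis of (a), Taylor's formula therefore gives, for $\rho\ge1$,
\[
|F(\xi)-F*\zeta_\rho(\xi)|\le C\rho^{-N}(1+|\xi|)^{-\mu}\int|\zeta(u)|(1+|u|)^{N+\mu}du .
\]
Now (a) follows from (\ref{master}) if $d(x,y)\ge t$, and from (\ref{crude}) otherwise.

If $tL_0\le1$, then (b) follows from (a). Suppose $tL_0>1$, and let $F(\xi)=f(\xi^2)$. Since $F(0)=0$, Lemma \ref{spec} (c) shows that $K[F]$ is unchanged if we set $F$ equal to zero on $|\xi|<ctL_0$. By (\ref{crude}) and the rapid decay of $F$,
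\[
|K[F]|\le C(tL_0)^{-2(n+I+J)}L_0^{n+I+J}.
\]
The geometric mean of this bound and the bound (a), with $2N$ in place of $N$, is (b). \qed

Let $\omega$ be an admissible weight. An {\em $\omega$-cutoff} is an even function $F\in C_c^\infty(\RR)$ with $0\le F\le1$, such that $|\widehat F(r)|\le C_Ne^{-N\omega(2|r|)}$ for every $N$.

\begin{proposition}\label{cutoff}
(a) If $0\le\alpha<\beta$ and $\delta>0$, there is an $\omega$-cutoff which equals $1$ on $\{\alpha\le|\xi|\le\beta\}$ and vanishes outside the $\delta$-neighborhood of this set.

(b) If $F$ is an $\omega$-cutoff, then for every $N$,
\[
|K[F](x,y)|\le C_NL^{n+I+J}e^{-N\omega(d(x,y)/t)}.
\]
\end{proposition}
{\bf Proof} (a) Admissibility gives $\sum_{k\ge0}2^{-k}\omega(2^{k+2})<\infty$. So there are positive integers $n_k$ with $\sum2^{-k}n_k<\infty$ and $n_k/\omega(2^{k+2})\to\infty$. Let $\eta$ be the convolution, over all $k\ge k_0$, of $n_k$ copies of the uniform probability measure on $[-e2^{-k},e2^{-k}]$. For large $k_0$ it is supported in $(-\delta/2,\delta/2)$. If $k\ge k_0$ and $2^k\le|r|\le2^{k+1}$, then
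\[
|\widehat\eta(r)|\le\left|\frac{\sin(e2^{-k}r)}{e2^{-k}r}\right|^{n_k}\le e^{-n_k}\le C_Ne^{-N\omega(2|r|)}.
\]
Convolve $\eta$ with the indicator function of the $\delta/2$-neighborhood of the given set.

(b) For $\rho\ge1$ we have
\[
\|F-F*\zeta_\rho\|_\infty\le\int_{|r|\ge\rho/2}|\widehat F(r)|\,dr\le C_Ne^{-2N\omega(\rho)},\qquad|F-F*\zeta_\rho|_{2\mu}\le C .
\]
Taking the geometric mean, $|F-F*\zeta_\rho|_\mu\le C_Ne^{-N\omega(\rho)}$. Apply (\ref{master}) and (\ref{crude}). \qed

\noindent{\bf Proof of Theorem \ref{kernels} (c), existence} Take $f(u)=F(\sqrt u)$, where $F\ne0$ is an $\omega$-cutoff supported in a suitable pair of intervals away from $0$. By Lemma \ref{spec} (c), $K_t=0$ unless $tL_0\le C$. In that case $L\le C/t$, and Proposition \ref{cutoff} (b) gives (\ref{best}). \qed

\noindent{\bf Remark} The exponent $N$ in Theorem \ref{kernels} (a) cannot be increased. Let $s=0$, let $g$ be a bump function on $(-1/2,1/2)$ with $g(0)=1$, and for small $t$ put
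\[
F(\xi)=t^N\sum_{1/t\le l\le2/t}(-1)^lg\big(|\xi|/t-\sqrt{l(l+1)}\big).
\]
The $C^N$ norm of $F$ is bounded independently of $t$. Since the Legendre polynomials satisfy $P_l(-1)=(-1)^l$, we have $K_t(x,-x)\ge ct^{N-2}$.

\section{Local Operators}

In this section and the next, $\omega$ is a fixed concave admissible weight. It is subadditive, and $\omega(ar)\le a\omega(r)$ for $a\ge1$. Also $\omega(r)/r\le\int_r^\infty\omega(u)u^{-2}du\to0$ as $r\to\infty$.

We fix $t\le(\kappa L_0)^{-1}$, where $\kappa\ge1$, and {\em take $t$ as the unit of length}. Thus distances are divided by $t$, volumes by $t^n$, and $D$ is replaced by $t^2D$. Eigensections are renormalized and derivatives are rescaled accordingly. The estimates of sections 3 and 4 then hold with $t=L=1$.

Every constant will be independent of $t$, and of $s$ in the spin setting. We shall choose a few radii $R$, which are constants in this sense. We then enlarge $\kappa$ so that $10R$ is less than the rescaled injectivity radius. For such radii, balls have volume comparable to $R^n$. For all $r>0$, balls of radius $r$ have volume at most $Cr^n$.

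\begin{lemma}\label{cells}
For $R\ge1$ there is a finite Borel partition $\QQ_R$ of $M$, with $R$-separated centers $z_Q$, such that $B(z_Q,R/2)\subseteq Q\subseteq B(z_Q,R)$ for each $Q\in\QQ_R$. For $0<u\le R$, let $\partial_uQ$ be the set of points at distance less than $u$ from both $Q$ and $M\setminus Q$. Then $\partial_uQ$ has volume at most $CuR^{n-1}$, with $C$ independent of $R$.
\end{lemma}
{\bf Proof} Enumerate a maximal $R$-separated set as $z_1,z_2,\dots$. Assign each of the disjoint balls $B(z_i,R/2)$ to $z_i$. Assign any remaining point to the first $z_i$ at distance less than $R$ from it. If two points lie in different cells, then some ball $B(z_i,R/2)$ or $B(z_i,R)$ contains exactly one of them. So every $x\in\partial_uQ$ satisfies $|d(x,z_i)-R/2|<u$ or $|d(x,z_i)-R|<u$, for some $z_i$ within $4R$ of $z_Q$. There are boundedly many such shells, each of volume at most $CuR^{n-1}$. \qed

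We denote the cells of $\QQ_1$ by $q,q'$, and write $d_{qq'}=d(z_q,z_{q'})$. Since $\omega(r)/\log r\to\infty$,
\begin{equation}\label{sum}
\sup_q\sum_{q'}(1+d_{qq'})e^{-\omega(d_{qq'})}\le C .
\end{equation}

A {\em space over $M$} is either $H=L^2(M,E)$, or a space $\ell^2(\Gamma)$, where $\Gamma$ is a finite set whose elements $\gamma$ have positions $x_\gamma\in M$. Positions may coincide. For a Borel set $\Omega\subseteq M$, let $\chi_\Omega$ be the projection onto the part of the space lying over $\Omega$.

\begin{definition}
An operator $T$ between spaces over $M$ is {\em local} if, for every $N$,
\[
\|\chi_qT\chi_{q'}\|\le C_Ne^{-N\omega(d_{qq'})}\qquad(q,q'\in\QQ_1).
\]
A subspace of a space over $M$ is {\em localizable} if it is the range of a local isometry defined on some $\ell^2(\Gamma)$.
\end{definition}

The content of this definition lies in the constants. In every statement below, the constants in the conclusion depend only on those in the hypotheses.

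By Proposition \ref{cutoff}, $F(\sqrt D)$ is local for every $\omega$-cutoff $F$. A contraction which intertwines the projections $\chi_Q$, $Q\in\QQ_R$, is local, with constants depending on $R$.

\begin{lemma}\label{calc}
(a) Local operators are bounded. Their sums, products and adjoints are local.

(b) If $T$ is local and $r\ge1$, then $T=T'+T''$, where $\|T''\|\le C/r$, and $\chi_\Omega T'\chi_{\Omega'}=0$ whenever $d(\Omega,\Omega')>r$.

(c) If $T$ is a local operator on a space over $M$, and $\|T^{-1}\|\le C$, then $T^{-1}$ is local. If moreover $T$ is positive, then $T^{-1/2}$ is local.
\end{lemma}
{\bf Proof} Part (a) follows from (\ref{sum}), Schur's test for the block matrix $(\chi_qT\chi_{q'})$, and subadditivity. For (b), let $T'$ consist of the blocks with $d_{qq'}\le r-2$. The other blocks have $1+d_{qq'}\ge r/2$, so Schur's test and (\ref{sum}) bound $T''$.

For (c), fix $N\ge1$ and a cell $q_0$, and put $v(r)=\min(\delta r,N\omega(r))$. This function is nondecreasing and concave, and vanishes at $0$, so it is subadditive. Let $\Phi=\sum_qe^{v(d_{qq_0})}\chi_q$. The $(q,q')$ block of $\Phi T\Phi^{-1}-T$ has norm at most
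\[
(e^{v(d_{qq'})}-1)\,\|\chi_qT\chi_{q'}\|\le\delta\,d_{qq'}\,C_{N+1}e^{-\omega(d_{qq'})}.
\]
By (\ref{sum}), $\|\Phi T\Phi^{-1}-T\|\le C\delta$. Choose $\delta$ so small that $\|\Phi T^{-1}\Phi^{-1}\|\le2\|T^{-1}\|$. Then
\[
\|\chi_qT^{-1}\chi_{q_0}\|\le2\|T^{-1}\|e^{-v(d_{qq_0})}.
\]
Since $\omega(r)=o(r)$, we have $v\ge N\omega-C$. So $T^{-1}$ is local.

If $T$ is positive, its spectrum lies in a fixed compact subinterval of $(0,\infty)$. Write $T^{-1/2}$ as a Cauchy integral around that interval, and apply what was just proved to the resolvents. \qed

We shall use the following consequences freely.
\begin{itemize}
\item The projection onto a localizable subspace is local. The orthogonal sum of two localizable subspaces is localizable.
\item A finite-dimensional subspace invariant under all the $\chi_Q$, $Q\in\QQ_R$, is localizable, with constants depending on $R$. Indeed, take an orthonormal basis over each $Q$, and give its elements the position $z_Q$.
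\item If $V$ is localizable, $T$ is local, and $\|Tv\|\ge c\|v\|$ on $V$, then $TV$ is localizable. Indeed, if $U$ is a local isometry onto $V$, then $TU(U^*T^*TU)^{-1/2}$ is a local isometry onto $TV$.
\end{itemize}

\begin{lemma}\label{point}
Let $b\ge1$, and let $U:\ell^2(\Gamma)\to H$ be a local isometry with range in $\HH[0,b]$. Then its columns $\psi_\gamma=Ue_\gamma$ satisfy
\[
|X\psi_\gamma(x)|\le C_{X,N}e^{-N\omega(d(x,x_\gamma))}.
\]
Moreover, any unit ball contains $x_\gamma$ for at most $C$ indices $\gamma$.
\end{lemma}
{\bf Proof} Take an $\omega$-cutoff $F$ equal to $1$ on $[0,b]$, so that $X\psi_\gamma=XF(\sqrt D)\psi_\gamma$. Use Proposition \ref{cutoff} (b) and Cauchy--Schwarz on each unit cell, and sum by subadditivity and (\ref{sum}). This gives the pointwise bound.

It follows that there is a constant $r$ such that $\int_{B(x,r)}|\psi_\gamma|^2\ge1/2$ whenever $d(x,x_\gamma)<1$. On the other hand, $\sum_\gamma|\psi_\gamma(y)|^2\le\sum_{\nu_k\le b}|\phi_k(y)|^2\le C$ for all $y$. So there are at most $Cr^n$ such indices. \qed

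The next lemma supplies the reserve of states mentioned in section 2.

\begin{lemma}\label{reserve}
Given $0<\alpha<\beta$, there are a finite set $\Xi\subseteq M$ and a local isometry $\EE:\ell^2(\Xi)\to H$ with range in $\HH[\alpha,\beta]$, such that for all sufficiently large $R$,
\begin{equation}\label{many}
\#(\Xi\cap Q)\ge cR^n\qquad(Q\in\QQ_R).
\end{equation}
The constant $c$ and the locality constants of $\EE$ are independent of $R$.
\end{lemma}
{\bf Proof} Take an $\omega$-cutoff $F$ supported in $\{\alpha\le|\xi|\le\beta\}$ and equal to $1$ on a subinterval. Let $k(x,y)$ be the kernel of $F(\sqrt D)$. By Lemma \ref{spec} (b),
\[
\int|k(x,y)|_{HS}^2\,dx=\sum_iF(\nu_i)^2|\phi_i(y)|^2\ge c .
\]
So for each $y$ there is a unit vector $v_y\in E_y$ for which $w_y=k(\cdot,y)v_y\in\HH[\alpha,\beta]$ satisfies $\|w_y\|^2\ge c_1>0$. Also $|w_y(x)|\le C_Ne^{-N\omega(d(x,y))}$, and hence $|\langle w_y,w_{y'}\rangle|\le Ce^{-2\omega(d(y,y'))}$.

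Let $\Xi$ be a maximal $R_0$-separated set, with $R_0\ge1$. The off-diagonal row sums of the Gram matrix of $\{w_y\}_{y\in\Xi}$ are at most $Ce^{-\omega(R_0)}$. Fix $R_0$ so that this is less than $c_1/2$. The map $T:e_y\mapsto w_y$ is then local and bounded below, and we put $\EE=T(T^*T)^{-1/2}$.

If $R\ge4R_0$, then $B(z_Q,R/4)$ is covered by the balls of radius $R_0$ centered at the points of $\Xi\cap Q$. Comparing volumes gives (\ref{many}). \qed

\section{Orthonormal Spin Wavelets}

We keep the conventions of section 5. The first step is to fit a localizable space between two spectral subspaces.

\begin{proposition}\label{between}
For every $b>1$ there is a localizable subspace $V$ with $\HH[0,1]\subseteq V\subseteq\HH[0,b]$.
\end{proposition}
{\bf Proof} Choose $1<b_1<b_2<b_3<b$, and $\omega$-cutoffs $F_1,F_2$ as follows. The function $F_1$ equals $1$ on $[0,1]$ and vanishes beyond $b_1$. The function $F_2$ equals $1$ on $[0,b_1]$ and vanishes beyond $b_2$. Put $A_i=F_i(\sqrt D)$, so that $A_2A_1=A_1$. Let $\EE$ and $\Xi$ be given by Lemma \ref{reserve} for the band $[b_3,b]$. We use the cells $Q\in\QQ_R$, with $R$ to be chosen.

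\medskip\noindent{\em Step 1: adding up the cells.} Let $T$ be $A_1$ or $1-A_2$. We claim that for any orthogonal projections $p_Q\le\chi_Q$,
\begin{equation}\label{add}
\Big\|T\sum_Qp_Q\Big\|\le C_1\Big(\max_Q\|Tp_Q\|+\frac1R\Big),
\end{equation}
where $C_1\ge1$ is independent of $R$. Apply Lemma \ref{calc} (b) with $r=R$. The sections $T'p_Qv$ are supported in the balls $B(z_Q,3R)$, whose overlap is bounded independently of $R$. Hence
\[
\Big\|T'\sum_Qp_Qv\Big\|^2\le C\sum_Q\|T'p_Qv\|^2\le C\max_Q\|T'p_Q\|^2\,\|v\|^2 .
\]
Since $\|T-T'\|\le C/R$, the claim follows. Put $\tau=1/(8C_1)$, and require $R\ge8C_1$.

\medskip\noindent{\em Step 2: interior and boundary states.} Let $\Pi_Q\le\chi_Q$ be the spectral projection of the finite rank operator $\chi_QA_1^2\chi_Q$ for the interval $(\tau^2,\infty)$. Put $\Pi=\sum_Q\Pi_Q$. Then $\|A_1(\chi_Q-\Pi_Q)\|\le\tau$, so (\ref{add}) gives
\begin{equation}\label{low}
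\|A_1(1-\Pi)\|\le1/4 .
\end{equation}
Inverting $\chi_QA_1^2\chi_Q$ on the range of $\Pi_Q$, we can write $\Pi_Q=\chi_QA_1T_Q$ with $\|T_Q\|\le\tau^{-2}$. Moreover $(1-A_2)\chi_QA_1=[\chi_Q,A_2]A_1$. By Proposition \ref{cutoff} (b) and Lemma \ref{cells},
\begin{align*}
\|(1-A_2)\Pi_Q\|_{HS}^2&\le\tau^{-4}\|[\chi_Q,A_2]\|_{HS}^2
=2\tau^{-4}\int_Q\int_{M\setminus Q}|A_2(x,y)|_{HS}^2\,dy\,dx\\
&\le C\tau^{-4}\int_Q\big(1+d(x,M\setminus Q)\big)^{-2}dx\le C\tau^{-4}R^{n-1}.
\end{align*}
Let $\Pi_Q^1$ be the spectral projection of $\Pi_Q(1-A_2)^2\Pi_Q$ for $(\tau^2,\infty)$, and let $\Pi_Q^0=\Pi_Q-\Pi_Q^1$. Then
\[
\rank\Pi^1_Q\le C\tau^{-6}R^{n-1},\qquad\|(1-A_2)\Pi_Q^0\|\le\tau .
\]
With $\Pi^i=\sum_Q\Pi^i_Q$, (\ref{add}) gives
\begin{equation}\label{high}
\|(1-A_2)\Pi^0\|\le1/4 .
\end{equation}

By (\ref{many}), we can now fix $R$ so large that $\rank\Pi_Q^1\le\#(\Xi\cap Q)$ for all $Q$. In the rest of the proof, constants may depend on $R$. Choose a partial isometry $\iota:H\to\ell^2(\Xi)$ with initial projection $\Pi^1$, which maps each $\ran\Pi^1_Q$ into $\ell^2(\Xi\cap Q)$. The operator $Z=\EE\iota$ is local and has range in $\HH[b_3,b]$. It satisfies
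\[
Z^*Z=\Pi^1,\qquad A_2Z=0,\qquad\Pi Z^*=Z^* .
\]

\medskip\noindent{\em Step 3: two inverses.} Define $\Lambda=\Pi+4Z^*$. Then $\Pi\Lambda=\Lambda$ and $\|\Lambda\|\le5$. By (\ref{low}) and Lemma \ref{calc} (c), the operator
\[
S=\big(1-A_1(1-\Pi)\big)^{-1}A_1
\]
is local. Its Neumann series shows that its range lies in $\HH[0,b_1]$. If $u\in\HH[0,1]$, then $Z^*u=0$ and $A_1u=u$. So $A_1\Lambda u=(1-A_1(1-\Pi))u$, which means that
\begin{equation}\label{left}
S\Lambda u=u\qquad(u\in\HH[0,1]).
\end{equation}

Next put $T_0=A_2\Pi^0+\frac14Z$, whose range lies in $\HH[0,b]$. Using $Z^*A_2=0$ and $Z^*Z=\Pi^1$, we find
\[
\Lambda T_0=\Pi-\Pi(1-A_2)\Pi^0+\tfrac14\Pi Z .
\]
By (\ref{high}), $\|\Lambda T_0-\Pi\|\le1/2$. Hence $T=T_0(1-\Pi+\Lambda T_0)^{-1}$ is local, with range in $\HH[0,b]$. Since $\Lambda T_0=\Pi(1-\Pi+\Lambda T_0)$, we have
\begin{equation}\label{right}
\Lambda T=\Pi .
\end{equation}

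\medskip\noindent{\em Step 4: the space $V$.} The operator $\Psi=S+T(1-\Lambda S)$ is local, and its range lies in $\HH[0,b]$. By (\ref{right}) and $\Pi\Lambda=\Lambda$, we have $\Lambda\Psi=\Pi$. Therefore $\|\Psi v\|\ge\|v\|/5$ for $v\in\ran\Pi$. As $\ran\Pi$ is localizable, so is $V=\Psi(\ran\Pi)$. Finally, if $u\in\HH[0,1]$, then $\Lambda u\in\ran\Pi$, and $\Psi\Lambda u=u$ by (\ref{left}). So $u\in V$. \qed

The second step is a cancellation property.

\begin{proposition}\label{cancel}
Let $V\subseteq V'\subseteq\HH[0,b]$ be localizable subspaces. Suppose that $V'\ominus V$ contains $\HH[\alpha,\beta]$, for some fixed $0<\alpha<\beta$. Then $V'\ominus V$ is localizable.
\end{proposition}
{\bf Proof} Let $\EE$ and $\Xi$ be given by Lemma \ref{reserve} for $[\alpha,\beta]$. Choose local isometries $U$ from $\ell^2(\Gamma)$ onto $V\oplus\ran\EE$, and $U'$ from $\ell^2(\Gamma')$ onto $V'$. Put $W=V'\ominus\ran U$. The projection onto $W$ is $P_W=U'U'^*-UU^*$, which is local. We must show that $W\oplus\ran\EE$ is localizable.

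Take a new large radius $R$, and let $h=\sqrt R$. Let $\Gamma_1$ consist of those $\gamma\in\Gamma$ whose position is at distance at most $h$ from the complement of its cell in $\QQ_R$. Let $\Gamma_0=\Gamma\setminus\Gamma_1$, and let $U_i$ be the restriction of $U$ to $\ell^2(\Gamma_i)$.

A unit cell containing a position of $\Gamma_1$ in $Q$ lies in $\partial_{h+3}Q$. By Lemmas \ref{cells} and \ref{point}, at most $ChR^{n-1}$ elements of $\Gamma_1$ lie over $Q$. By (\ref{many}), for large $R$ there is an injection
\[
\iota:\Gamma_1\to\Xi
\]
which preserves the cells of $\QQ_R$.

The operator $T=U'^*U_0:\ell^2(\Gamma_0)\to\ell^2(\Gamma')$ is an isometry. It is local, with constants independent of $R$. Write $T=T'+T''$ as in Lemma \ref{calc} (b), with $r=h$. By the definition of $\Gamma_0$, we have $T'\chi_Q=\chi_QT'$ for all $Q\in\QQ_R$. Since $\|T-T'\|\le C/h$, for large $R$ the operator $T'$ is injective, and the range projections
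\[
p=TT^*,\qquad p'=T'(T'^*T')^{-1}T'^*
\]
satisfy $\|p-p'\|\le1/2$. Fix $R$ meeting these requirements.

The space $\ker p'$ is invariant under the $\chi_Q$, so it is localizable. The local operator $1-p$ maps it into $\ker p$, and is bounded below on it by $1/2$. Both kernels have dimension $\#\Gamma'-\#\Gamma_0$, so this map is onto. Thus $\ker p$ is localizable, and hence so is
\[
U'(\ker p)=V'\ominus\ran U_0=W\oplus\ran U_1 .
\]

It remains to exchange $\ran U_1$ for a part of the reserve. Regard $\iota$ as a local isometry from $\ell^2(\Gamma_1)$ to $\ell^2(\Xi)$. The local operator $P_W+\EE\iota U_1^*$ maps $W\oplus\ran U_1$ isometrically onto $W\oplus\EE\ell^2(\iota\Gamma_1)$. So the latter space is localizable. Its orthogonal sum with the localizable space $\EE\ell^2(\Xi\setminus\iota\Gamma_1)$ is $W\oplus\ran\EE$. \qed

\noindent{\bf Proof of Theorems \ref{basis} and \ref{general}} We return to the original units. For each $j\ge j_0$, Proposition \ref{between} with $t=a^{-j}$ gives a space $V_j$ which is localizable at scale $a^{-j}$ and satisfies
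\[
\HH[0,a^j]\subseteq V_j\subseteq\HH[0,ba^j].
\]
Each $V_j$ is constructed independently of the others, so the constants do not depend on $j$. Since $b<a$, the spaces increase with $j$. Their union is dense.

Let $j>j_0$. The space $V_{j-1}$ is localizable at scale $a^{-j}$ as well. Indeed, a unit cell at that scale meets boundedly many unit cells at scale $a^{-(j-1)}$, and $\omega(ar)\le a\omega(r)$. Fix $\alpha$ with $b/a<\alpha<1$. Then
\[
\HH[\alpha a^j,a^j]\subseteq V_j\ominus V_{j-1}.
\]
By Proposition \ref{cancel}, $V_j\ominus V_{j-1}$ is localizable at scale $a^{-j}$, with constants independent of $j$.

Let the $\psi_{j,k}$ be the columns of local isometries onto $V_{j_0}$ and onto the spaces $V_j\ominus V_{j-1}$. Let the $x_{j,k}$ be their positions. These sections form an orthonormal basis satisfying (i). Properties (ii) and (iii) are Lemma \ref{point}; undoing the rescaling produces the factor $a^{j(n/2+I)}$. The remaining assertions of Theorem \ref{general} were proved in section 4. \qed

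\noindent{\bf Remarks}
1. If $D$ is a scalar operator with real coefficients, the construction can be carried out in real $L^2$. It then produces real wavelets.

2. Suppose $s$ is fixed, and constants may depend on it. The space $V_{j_0}$ is finite-dimensional, so we may replace its basis by one containing the ${}_sY_{lm}$ with $\sqrt{\lambda_{ls}}\le a^{j_0}$. Omitting those with $l=|s|$, we obtain a localized orthonormal basis of $(\ker\Delta_s)^\perp$. This is the space for which \cite[Theorem 6.3]{GM} provides nearly tight frames.

\section{Obstructions to Localization}

We now work on $S^2$, in the original units.

\begin{proposition}\label{logint}
Fix $s$ and a weight $\omega$. Suppose there are numbers $t_i\to0$, points $x_i$, and unit vectors $u_i\in\HH[0,C/t_i]$ such that
\[
|u_i(x)|\le Ct_i^{-1}e^{-\omega(d(x,x_i)/t_i)}\qquad(x\in S^2).
\]
Then $\omega$ is admissible.
\end{proposition}
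{\bf Proof} The hypothesis gives $\|u_i\|_1\le Ct_i$. Since $\|u_i\|_2=1$, there is a point $y_i$ with $|u_i(y_i)|\ge c/t_i$. Necessarily $d(x_i,y_i)\le Ct_i$. After a rotation, both points lie on the equator, and $x_i$ has longitude $0$.

In the standard chart, ${}_sY_{lm}$ is a function of $\theta$ times $e^{im\phi}$. So $u_i(\pi/2,\phi)$ is a trigonometric polynomial of degree at most $C/t_i+|s|$. The entire functions $g_i(z)=t_iu_i(\pi/2,t_iz)$ thus have exponential type at most some $C'$, and are uniformly bounded on $\RR$. Hence $|g_i(z)|\le Ce^{C'|\Im z|}$.

A subsequence converges locally uniformly to an entire function $g$. By the choice of $y_i$, $g$ is not identically zero. On the real line, $|g(r)|\le Ce^{-\omega(|r|)}$. Now $e^{iC'z}g(z)$ is a nonzero bounded holomorphic function in the upper half-plane, so
\[
\int_\RR\frac{\log|g(r)|}{1+r^2}\,dr>-\infty
\]
by \cite[Chapter III]{Koo}. Thus $\omega$ is admissible. \qed

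Theorem \ref{sharp} (a) follows at once. So does the converse in Theorem \ref{kernels} (c). Indeed, if $f\ne0$ is continuous with compact support, Lemma \ref{spec} (b) gives $\|K_t(\cdot,x)\|_2\ge c/t$ for small $t$. We may therefore apply the proposition to $K_t(\cdot,x)/\|K_t(\cdot,x)\|_2$.

The second obstruction is topological. It is of the same nature as the known obstructions to localized Wannier bases \cite{HL,LT}.

\begin{proposition}\label{index}
For every $C_0$ there is $t_0>0$ with the following property. Let $0<t<t_0$, $s\in\mathbb Z$, and $|s|\le l_1\le l_2$. Then $W=\bigoplus_{l=l_1}^{l_2}\HH_{ls}$ has no orthonormal basis $\{\psi_k\}$ such that
\[
|\psi_k(x)|\le C_0t^{-1}(1+d(x,x_k)/t)^{-4},
\]
where any ball of radius $t$ contains $x_k$ for at most $C_0$ indices $k$.
\end{proposition}
{\bf Proof} For $x\in S^2$, let $\Theta(x)$ be the linear combination of the three Pauli matrices whose coefficients are the coordinates of $x$. It has eigenvalues $1$ and $-1$, and $\|\Theta(x)-\Theta(y)\|\le d(x,y)$. Regard $\Theta$ as a multiplication operator on $\CC^2\otimes L^2_s(S^2)$, and let $\Theta_W$ be its compression to $\CC^2\otimes W$.

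Suppose the basis exists. In it, the $(k,k')$ block of $\Theta_W-\bigoplus_k\Theta(x_k)$ has norm at most
\[
\int d(x,x_k)|\psi_k(x)||\psi_{k'}(x)|\,dx\le Ct\,(1+d(x_k,x_{k'})/t)^{-3}.
\]
By Schur's test the difference has norm at most $Ct$, where $C$ depends only on $C_0$. If $Ct<1$, it follows that $\Theta_W$ is invertible and has signature zero.

On the other hand, $\Theta$ and $\Theta_W$ commute with the natural action of $SU(2)$. The space $\HH_{ls}$ is irreducible of dimension $2l+1$; see the proof of \cite[Theorem 7.2]{GM}. So $\CC^2\otimes\HH_{ls}$ is the sum of the irreducible representations of dimensions $2l$ and $2l+2$, the first being absent if $l=0$. In $\CC^2\otimes W$, the dimensions $2l_1$ and $2l_2+2$ thus occur once, and each even dimension between them occurs twice.

An isotypic component of multiplicity two in $\CC^2\otimes W$ is the entire corresponding component of $\CC^2\otimes L^2_s(S^2)$, so $\Theta$ preserves it. Each of the two eigenspaces of $\Theta$ is the space of sections of a homogeneous line bundle over $SU(2)/U(1)$. By Frobenius reciprocity, each is multiplicity-free. Hence $\Theta_W$ has signature zero on every component of multiplicity two.

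On the two remaining components $\Theta_W$ is scalar, by Schur's lemma. If it is invertible, its signature is therefore $\pm2l_1\pm(2l_2+2)$, which is not zero. This is a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{sharp} (b), (c)} If $b=1$, then $V_j=\HH[0,a^j]$. For large $j$, the wavelets of level $j$ then form a basis of a nonzero sum of consecutive eigenspaces. This contradicts Proposition \ref{index} with $t=a^{-j}$.

If $\kappa<\sqrt2/b$, let $j_0$ be large, and choose $s$ with $|s|+1=\lfloor(a^{j_0}/\kappa)^2\rfloor$. Then $a^{j_0}\ge\kappa\sqrt{|s|+1}$. But $(ba^{j_0})^2<2|s|+2$, and $2|s|+2$ is the first positive eigenvalue of $\Delta_s$. So $V_{j_0}=\HH_{|s|,s}$, and Proposition \ref{index} with $t=a^{-j_0}$ again gives a contradiction. \qed

\section{Schauder Bases of Optimal Degree}

{\bf Proof of Corollary \ref{schauder}} Choose $1<b<a$ with $(ab)^n<1+\epsilon$. By Weyl's law, we can take $j_0$ so large that
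\[
\NN(ba^j)\le(1+\epsilon)\NN(a^{j-1})\qquad(j\ge j_0).
\]
Apply Theorem \ref{general} with $\omega(r)=\sqrt r$. List first the $\phi_k$ with $\nu_k\le a^{j_0}$, and then any orthonormal basis of their complement in $V_{j_0}$. Continue with the $\psi_{j,k}$, $j>j_0$, level by level. Call the resulting sequence $\psi_1,\psi_2,\dots$.

If $i\le\NN(a^{j_0})$, then $\psi_i=\phi_i$. Otherwise, let $j\ge j_0$ be the least index with $\psi_i\in V_j$. Then $i>\NN(a^{j-1})$, and $\psi_i$ lies in the span of the first $\NN(ba^j)\le(1+\epsilon)i$ eigensections.

With finitely many exceptions, each partial sum operator is the projection onto some $V_{j-1}$, plus the projection onto the span of some wavelets of level $j$. By the construction in section 6, each of these two projections has a kernel $\sum_\gamma\psi_\gamma(x)\otimes\overline{\psi_\gamma(y)}$, where the family $\{\psi_\gamma\}$ satisfies the conclusions of Lemma \ref{point} at a single scale. Therefore
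\[
\sup_x\int\Big|\sum_\gamma\psi_\gamma(x)\otimes\overline{\psi_\gamma(y)}\Big|\,dy\le\sup_x\sum_\gamma|\psi_\gamma(x)|\,\|\psi_\gamma\|_1\le C .
\]
The kernels are Hermitian, so the partial sum operators are uniformly bounded on every $L^p$, $1\le p\le\infty$. They eventually fix any finite combination of eigensections. Such combinations are dense in the continuous sections, and in $L^p$ for $p<\infty$. So the expansions converge, and orthonormality makes them unique.

On $S^2$, the $k$th spherical harmonic has degree less than $\sqrt k$, which gives the stated bound on $\deg\psi_i$. The basis may be taken real, by Remark 1 of section 6. \qed

The rate is optimal up to the factor $1+\epsilon$. The polynomials of degree at most $l$ on $S^2$ form a space of dimension $(l+1)^2$, so among any $i$ linearly independent polynomials, one has degree at least $\sqrt i-1$.

\begin{thebibliography}{99}
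\bibitem{AH} P. Auscher and T. Hyt\"onen, Orthonormal bases of regular wavelets in spaces of homogeneous type, {\em Appl. Comput. Harmon. Anal.} 34 (2013), 266--296.
\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, 1992.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, {\em J. Differential Geom.} 17 (1982), 15--53.
\bibitem{Choi} M.-D. Choi, Almost commuting matrices need not be nearly commuting, {\em Proc. Amer. Math. Soc.} 102 (1988), 529--533.
\bibitem{CF} Z. Ciesielski and T. Figiel, Spline bases in classical function spaces on compact $C^\infty$ manifolds, I and II, {\em Studia Math.} 76 (1983).
\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, {\em Comm. Math. Phys.} 34 (1973), 251--270.
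\bibitem{DR} F. Dai and J. Ran, Uniformly bounded real orthonormal bases of spherical harmonics and spherical polynomials, arXiv:2612.12442.
\bibitem{DMP} N. Derevianko, V. Myroniuk and J. Prestin, On an orthogonal bivariate trigonometric Schauder basis for the space of continuous functions, {\em J. Approx. Theory} 238 (2019).
\bibitem{DH} J. Dziuba\'nski and E. Hern\'andez, Band-limited wavelets with subexponential decay, {\em Canad. Math. Bull.} 41 (1998), 398--403.
\bibitem{GM} D. Geller and D. Marinucci, Spin wavelets on the sphere, arXiv:0811.2935.
\bibitem{mixed} D. Geller and D. Marinucci, Mixed needlets, arXiv:1006.3835.
\bibitem{GMay} D. Geller and A. Mayeli, Nearly tight frames of spin wavelets on the sphere, arXiv:0907.3164.
\bibitem{GP} D. Geller and I. Z. Pesenson, Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds, arXiv:1002.3841.
\bibitem{HL} M. B. Hastings and T. A. Loring, Almost commuting matrices, localized Wannier functions, and the quantum Hall effect, {\em J. Math. Phys.} 51 (2010), 015214.
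\bibitem{Ing} A. E. Ingham, A note on Fourier transforms, {\em J. London Math. Soc.} 9 (1934), 29--32.
\bibitem{IPX1} K. Ivanov, P. Petrushev and Y. Xu, Sub-exponentially localized kernels and frames induced by orthogonal expansions, arXiv:0809.3421.
\bibitem{IPX2} K. Ivanov, P. Petrushev and Y. Xu, Decomposition of spaces of distributions induced by tensor product bases, arXiv:0902.2601.
\bibitem{Jaf} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 461--476.
\bibitem{KP} G. Kerkyacharian and P. Petrushev, Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces, {\em Trans. Amer. Math. Soc.} 367 (2015), 121--189.
\bibitem{Koo} P. Koosis, {\em The Logarithmic Integral I}, Cambridge University Press, 1988.
\bibitem{Lan} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, {\em Acta Math.} 117 (1967), 37--52.
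\bibitem{LS} R. A. Lorentz and A. A. Sahakian, Orthogonal trigonometric Schauder bases of optimal degree for $C(K)$, {\em J. Fourier Anal. Appl.} 1 (1994), 103--112.
\bibitem{LT} M. Ludewig and G. C. Thiang, Large-scale geometry obstructs localization, arXiv:2204.12895.
\bibitem{Meyer} Y. Meyer, {\em Wavelets and Operators}, Cambridge University Press, 1992.
\bibitem{NPW} F. J. Narcowich, P. Petrushev and J. D. Ward, Localized tight frames on spheres, {\em SIAM J. Math. Anal.} 38 (2006), 574--594.
\bibitem{Sk} M. A. Skopina, Orthogonal polynomial Schauder bases in $C[-1,1]$ with optimal growth of degrees, {\em Sb. Math.} 192 (2001), 433--454.
\end{thebibliography}

\end{document}
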